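\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bs}{\bar s}\newcommand{\bt}{\bar t}\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}\newcommand{\bw}{\bar w}\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}\newcommand{\bz}{\bar z}\newcommand{\bsi}{\bar\sigma}
\newcommand{\so}{{\rm I}}\newcommand{\st}{{\rm II}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\LARGE\bf Highest coefficients in models with $GL(N)$\\[1ex] trigonometric $R$-matrix.\\[1ex] Determinants, Pfaffians and permanents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the highest coefficients of scalar products of Bethe vectors in models with $GL(N)$ trigonometric $R$-matrix. For $N=3$ they are known as sums over partitions. We extend these sums to all $N$ and determine when they can be reduced to one term. Let $\ell\in\{2,3,\dots,\infty\}$ be the order of $q^2$. If $2/N+1/\ell\ge1$, each highest coefficient is a single explicit determinant or Pfaffian. In particular, this holds for $GL(3)$ when $q^2$ has order $2$ or $3$, and for $GL(4)$ when $q^2=-1$. If $2/N+1/\ell<1$, the highest coefficients are as hard to compute as the permanent, and no such formula exists unless ${\rm VP}={\rm VNP}$.
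\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz, the scalar product of two Bethe vectors is a sum over partitions of the Bethe parameters. Its terms are built from rational functions called the highest coefficients. For $GL(2)$ the highest coefficient is the domain wall partition function \cite{Kor}, which is a determinant \cite{Ize}. This fact underlies the determinant formula for scalar products \cite{Sla}.

For the $GL(3)$-invariant $R$-matrix the highest coefficient was introduced by Reshetikhin \cite{Res} and computed as a sum over partitions in \cite{Whe,BPRS}. Pakuliak, Ragoucy and Slavnov \cite{PRS} showed that the trigonometric $GL(3)$ models have two highest coefficients. Their main result expresses each of them as a sum of $\binom{a+b}{a}$ products of three Izergin determinants, where $a$ and $b$ are the numbers of Bethe parameters of the two colours. For higher rank, recursions were found in \cite{H18} in the trigonometric case and in \cite{H20} in the rational case.

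One would like to replace these sums by a single determinant. This is possible for $\mathfrak{gl}(2|1)$ \cite{H16}. For the rational $GL(3)$ models it was conjectured in \cite{BPRS} to be impossible. The trigonometric models contain the extra parameter $q$, and the answer turns out to depend on it.

In this paper we settle the question for every $N$ and every $q$ with $q^2\neq1$. Let $\ell$ be the multiplicative order of $q^2$. Besides $N=2$, we find three cases in which the sum collapses. It is a determinant for $(N,\ell)=(3,2)$, and a Pfaffian for $(N,\ell)=(3,3)$ and $(4,2)$. In all remaining cases we reduce the permanent to the highest coefficient. By Valiant's theorems \cite{Val1,Val2}, the list is therefore complete unless ${\rm VP}={\rm VNP}$.

Our first tool is a sum formula for arbitrary $N$, which writes the highest coefficient as a special value of a weight function of the type studied in \cite{TV}. It is the trigonometric counterpart of the formula obtained by iterating the recursion of \cite[Proposition 5.1]{H20}. We prove it by rescaling the parameters of one Bethe vector and comparing residues, in the spirit of \cite{BCFW}. The second tool is a pair of identities of Okada \cite{Oka,IOTZ}. The simplification of the Izergin determinant at a cube root of unity, which we also use, is due to Stroganov and Okada \cite{Str,Oka2}.

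The paper is organized as follows. Section~\ref{S2} fixes the notation and recalls the facts we need. Section~\ref{S3} contains the results. The sum formula is derived in section~\ref{S4}, the determinant and the Pfaffians in section~\ref{S5}, and the reduction of the permanent in section~\ref{S6}. The appendices collect identities for Izergin determinants and Pfaffians.

\section{General background}\label{S2}

\subsection{The model}

Let $N\ge2$ and $n=N-1$. Fix $q\in\mathbb C^*$ with $q^2\ne1$. Put $\omega=q^2$ and let $\ell\in\{2,3,\dots,\infty\}$ be the order of $\omega$. Set
\[
f(u,v)=\frac{qu-q^{-1}v}{u-v},\qquad g(u,v)=\frac{q-q^{-1}}{u-v}.
\]
The monodromy matrix $T(u)$ obeys the $RTT$-relation with
\[
R(u,v)=f(u,v)\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}E_{ii}\otimes E_{jj}
+g(u,v)\sum_{i<j}\bigl(uE_{ij}\otimes E_{ji}+vE_{ji}\otimes E_{ij}\bigr),
\]
where $1\le i,j\le N$. The ratios $\alpha_\nu=\lambda_\nu/\lambda_{\nu+1}$ of the vacuum eigenvalues of the $T_{ii}$ are free functional parameters. A Bethe vector $\mathbb B(\bt)$ depends on sets $\bt^1,\dots,\bt^n$, and a dual vector $\mathbb C(\bs)$ on sets $\bs^1,\dots,\bs^n$. We normalize them as in \cite{H18} and assume $\#\bs^\nu=\#\bt^\nu=r_\nu$. The sets $\bs^\nu$, $\bt^\nu$ with $\nu\notin\{1,\dots,n\}$ are empty.

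\subsection{Notations}

Sets of variables carry a bar. The functions $f$ and $\alpha_\nu$, and the functions $\varphi_i$ and $\chi$ introduced below, are multiplied over the elements when applied to sets. The symbol $\Pi$ denotes the product of an expression over the sets occurring in it, each occurrence running independently. For example, $\Pi(\bx)=\prod_ix_i$ and $\Pi(\bx-\omega\by)=\prod_{i,j}(x_i-\omega y_j)$. We also put
\[
\Delta(\bx)=\prod_{i<j}(x_i-x_j),\qquad\Delta_+(\bx)=\prod_{i<j}(x_i+x_j).
\]
For the letters $u,v,x,y$ only, a superscript is a power: $\bx^2=\{x_1^2,x_2^2,\dots\}$. The sign $\doteq$ means equality up to a nonzero factor that depends only on $q$ and on the cardinalities of the sets.

For $\#\bx=\#\by=k$ the left and right Izergin determinants are
\begin{equation}\label{K}
K^{(l)}(\bx|\by)=(-1)^{\binom k2}\frac{\Pi(\bx)\,\Pi(q\bx-q^{-1}\by)}{\Delta(\bx)\Delta(\by)}
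\det\left[\frac{g(x_i,y_j)}{qx_i-q^{-1}y_j}\right],\qquad K^{(r)}=\frac{\Pi(\by)}{\Pi(\bx)}K^{(l)}.
\end{equation}
We set $L^{(l,r)}(\bx|\by)=K^{(l,r)}(\bx|\by)/f(\bx,\by)$. The superscript $(l,r)$ marks a formula valid for either choice. For a skew-symmetric matrix $A$ and a rectangular matrix $B$ we write
$\Pf(A|B)=\Pf\left(\begin{smallmatrix}A&B\\-B^T&0\end{smallmatrix}\right)$.

\subsection{The highest coefficients}

The left and right highest coefficients are the rational functions $Z^{(l,r)}$ in the sum formula \cite{H18}
\begin{equation}\label{SP}
\mathbb C(\bs)\mathbb B(\bt)=\sum Z^{(l)}(\bs_\so|\bt_\so)Z^{(r)}(\bt_\st|\bs_\st)\prod_{\nu=1}^n
\frac{\alpha_\nu(\bs^\nu_\so)\alpha_\nu(\bt^\nu_\st)f(\bs^\nu_\st,\bs^\nu_\so)f(\bt^\nu_\so,\bt^\nu_\st)}
{f(\bs^{\nu+1}_\st,\bs^\nu_\so)f(\bt^{\nu+1}_\so,\bt^\nu_\st)}.
\end{equation}
Here every $\bs^\nu$ and $\bt^\nu$ is divided into two subsets with $\#\bs^\nu_\so=\#\bt^\nu_\so$. For $N=2$ we have $Z^{(l,r)}(\bs|\bt)=K^{(l,r)}(\bt|\bs)$. For $N=3$ the functions ${\sf Z}^{(l,r)}_{a,b}(\bs^1;\bt^1|\bs^2;\bt^2)$ of \cite{PRS} equal $f(\bs^2,\bs^1)f(\bt^2,\bt^1)Z^{(l,r)}(\bs|\bt)$.

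We use two more facts from \cite[section 4.3]{H18}. The first is the symmetry
\begin{equation}\label{sym}
Z^{(r)}_q(\bs^1,\dots,\bs^n|\bt^1,\dots,\bt^n)=Z^{(l)}_{q^{-1}}(\bt^n,\dots,\bt^1|\bs^n,\dots,\bs^1).
\end{equation}
The second is the shape of the recursion for $Z^{(l)}$. If $\bs^1=\emptyset$, then $Z^{(l)}$ is the highest coefficient of $GL(N-1)$. Otherwise fix $s\in\bs^1$. Then $Z^{(l)}(\bs|\bt)$ is a finite sum of terms, each of which is a product of:
\begin{itemize}
\item a factor $t\,g(t,s)f(\bt^1\setminus t,s)$ with $t\in\bt^1$;
\item a left highest coefficient of subsets of $\bs\setminus s$ and $\bt\setminus t$;
\item functions $f(u,v)^{\pm1}$, $ug(u,v)$, $vg(u,v)$ with $u,v$ both in $\bs$ or both in $\bt$.
\end{itemize}

\begin{lemma}\label{Lchar}
Let $\bs$, $\bt$ be generic and nonempty. On the Riemann sphere, the only singularities of $\kappa\mapsto Z^{(l,r)}(\bs|\kappa\bt)$ are simple poles at the points $\kappa=s/t$ with $s\in\bs^\nu$, $t\in\bt^\nu$. The left coefficient vanishes at $\kappa=0$, and the right one at $\kappa=\infty$. For $s\in\bs^\nu$ and $t\in\bt^\nu$,
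\begin{equation}\label{res}
Z^{(l,r)}(\bs|\bt)\Big|_{t\to s}=f(t,s)\frac{f(\bt^\nu\setminus t,s)f(s,\bs^\nu\setminus s)}{f(\bt^{\nu+1},s)f(s,\bs^{\nu-1})}\,Z^{(l,r)}(\bs\setminus s|\bt\setminus t)+{\rm reg}.
\end{equation}
\end{lemma}

\begin{proof}
For $Z^{(l)}$ the first two statements follow from the recursion by induction, as does homogeneity of degree zero. For $Z^{(r)}$ they follow from \eqref{sym}.

The left side of \eqref{SP} is regular at $t=s$. In the residue of the right side, the monomial $\prod_\mu\alpha_\mu(\bs^\mu)$ arises from two partitions only: $\bs_\st=\bt_\st=\emptyset$, and $\bs_\st=\{s\}$, $\bt_\st=\{t\}$. The second contains $Z^{(r)}(t|s)=t\,g(s,t)=-f(t,s)+{\rm reg}$. Their cancellation is \eqref{res} for $Z^{(l)}$. The case of $Z^{(r)}$ follows from \eqref{sym}, since $q\to q^{-1}$ turns $f(u,v)$ into $f(v,u)$.
\end{proof}

\section{Representations for the highest coefficients}\label{S3}

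\subsection{Sum formula}

Take sets $\bsi^1,\dots,\bsi^n$ with $\#\bsi^j=r_j$, and sets $\bw^1,\dots,\bw^n$ with $\#\bw^\nu=r_\nu+\dots+r_n$. Consider the partitions
\[
\bw^\nu\Rightarrow\{\bw^\nu_\nu,\bw^\nu_{\nu+1},\dots,\bw^\nu_n\},\qquad\#\bw^\nu_j=r_j,\qquad\nu=1,\dots,n.
\]
Put $\bw^0_j=\bsi^j$, $\bw^0=\bigcup_j\bsi^j$, $\bw^{n+1}=\emptyset$, and $\bw^\nu_j=\emptyset$ for $j<\nu$. An element $u\in\bw^\nu_j$ is said to have \emph{level} $\nu$ and to lie in \emph{block} $j=j(u)$. Summing over all these partitions, define
\begin{equation}\label{Psi}
\Psi^{(l,r)}(\bsi|\bw)=\sum\prod_{\nu=1}^n\Biggl[\prod_{j\ge\nu}L^{(l,r)}(\bw^\nu_j|\bw^{\nu-1}_j)\prod_{i<j}\frac{f(\bw^\nu_j,\bw^\nu_i)}{f(\bw^\nu_j,\bw^{\nu-1}_i)}\Biggr].
\end{equation}
We also need the same function in another normalization:
\begin{equation}\label{W}
W=\Psi\prod_{\nu=1}^nf(\bw^\nu,\bw^{\nu-1})
=\sum\prod_{\nu=1}^n\Biggl[\prod_{j\ge\nu}K(\bw^\nu_j|\bw^{\nu-1}_j)\prod_{i<j}f(\bw^\nu_j,\bw^\nu_i)f(\bw^\nu_i,\bw^{\nu-1}_j)\Biggr].
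\end{equation}

\begin{prop}\label{Psum}
For all $N$ and $q$,
\begin{equation}\label{main}
Z^{(l,r)}(\bs|\bt)=\prod_{\nu=1}^nf(\bt^\nu,\bs^\nu)\prod_{m\ge\mu+2}f(\bs^m,\bs^\mu)\;\Psi^{(l,r)}(\bs|\bw),\qquad
\bw^\nu=\{\bt^\nu,\bs^{\nu+1},\dots,\bs^n\}.
\end{equation}
\end{prop}

Each term contains $\binom N2$ Izergin determinants. For $N=3$, the identity \eqref{Kinv} turns \eqref{main} into Proposition~3.1 of \cite{PRS}.

\subsection{When the sum reduces to one term}

\begin{thm}\label{T}
Let $N\ge2$ and $q^2\ne1$, and put $1/\infty=0$.
\begin{enumerate}
\item[(a)] Let $2/N+1/\ell\ge1$, that is, $N=2$ or $(N,\ell)\in\{(3,2),(3,3),(4,2)\}$. Then $Z^{(l,r)}$ is a product of linear factors and their inverses, times one determinant or Pfaffian with explicit entries and of size at most $4\sum_\nu r_\nu$.
\item[(b)] Let $2/N+1/\ell<1$. Then evaluating $Z^{(l)}$ or $Z^{(r)}$ at points with coordinates in $\mathbb Q(q)$ is $\#{\rm P}$-hard under polynomial-time Turing reductions. If either function has arithmetic circuits of size polynomial in $\sum_\nu r_\nu$, then ${\rm VP}={\rm VNP}$ over $\mathbb C$.
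\end{enumerate}
\end{thm}

Circuits may use division and arbitrary complex constants. So, unless ${\rm VP}={\rm VNP}$, part (b) excludes every formula made of polynomially many determinants or Pfaffians of polynomial size whose entries and prefactors have such circuits.

For $N=2$ part (a) is Izergin's formula. In the other three cases it suffices, by \eqref{sym} and \eqref{main}, to give $\Psi^{(l)}(\bs|\bw)$. We rename the sets as follows:
\[
\bx=\bs^1,\quad\by=\bs^2,\quad\bz=\bs^3,\quad\bu=\{\bt^1,\bs^2,\bs^3\},\quad\bv=\{\bt^2,\bs^3\},\quad\bar\theta=\bt^3.
\]
For $N=3$ the sets $\bz$ and $\bar\theta$ are empty. The constants hidden in $\doteq$ are fixed by \eqref{res}.

\begin{prop}\label{P2}
Let $q^2=-1$. Put
\begin{gather*}
\varphi_1(u)=\Pi(u+\by)\Pi(\bv-u),\qquad\varphi_2(u)=\Pi(u-\bx),\qquad\varphi_3(u)=\frac{\Pi(u-\bx)\Pi(u-\by)}{\Pi(u+\bz)},\\
\Lambda=\frac{\Pi(\bu)\Pi(\bv)\Pi(\bar\theta)\,\Delta_+(\bx)\Delta_+(\by)\Delta_+(\bz)\Delta_+(\bar\theta)\Delta_+(\bu)\Delta_+(\bv)}
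{\Delta(\bu)\,\Pi(\bu+\bx)\Pi(\bu+\by)\Pi(\bv+\bu)\Pi(\bar\theta+\bv)}.
\end{gather*}
If $N=3$, then
\begin{equation}\label{32}
\Psi^{(l)}\doteq\Lambda\,\det\Bigl[\,u^k\varphi_1(u)\ \ (0\le k<r_1)\ \Big|\ u^{2k}\varphi_2(u)\ \ (0\le k<r_2)\Bigr]_{u\in\bu}.
\end{equation}
If $N=4$, then
\begin{equation}\label{42}
\Psi^{(l)}\doteq\Lambda\,\frac{\Delta_+(\bv)}{\Delta(\by)}\,\Pf\Bigl(\sum_{v\in\bv}\beta_v\,(F_vG_v^T-G_vF_v^T)\,\Big|\,E,H\Bigr),\qquad
\beta_v=\frac{\Pi(\bar\theta-v)\Pi(v-\by)\Pi(v+\bu)}{\prod_{v'\in\bv\setminus v}(v^2-v'^2)}.
\end{equation}
Here $E=(E_k)_{0\le k<r_1}$ and $H=(H_k)_{0\le k<r_3}$. The columns have rows labelled by $\{\bu,-\by\}$ and are given by
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
&E_k&F_v&G_v&H_k\\\hline
u&u^k\,\Pi(\bv-u)&\dfrac{\Pi(\bv-u)}{v+u}&\varphi_2(u)\dfrac{\Pi(\bv-u)}{v^2-u^2}&u^{2k}\varphi_3(u)\\
-y&(-y)^k&\dfrac1{v-y}&0&0
\end{array}
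\]
\end{prop}

\begin{prop}\label{P3}
Let $N=3$ and let $\omega=q^2$ be a primitive cube root of unity. Put
\begin{gather*}
\chi(u)=\frac{\Pi(\omega u-\bu)}{\Pi(\bv-u)\Pi(\bv-\omega u)\Pi(u-\omega\by)\Pi(u-\omega^2\by)},\\
a(p)=p\,\Pi(p^3-\by^3),\qquad b(p)=p\,\Pi(p^3-\bv^3).
\end{gather*}
Define matrices with rows labelled by $p\in\{\bu,\omega^2\bv,\omega\by\}$:
\[
A_{pp'}=\frac{(a(p)-a(p'))(b(p)-b(p'))}{p^3-p'^3},\qquad B_{pk}=p^{3k},\qquad
C_{ux}=\frac{u\,\Pi(u-\omega^2\bx)}{\chi(u)(u-x)(u-\omega^2x)}.
\]
Here $A_{pp}=0$, $0\le k<r_2$, $x\in\bx$, and the rows of $C$ outside $\bu$ are zero. Then
\begin{equation}\label{33}
\Psi^{(l)}\doteq\frac{\Pi(\bv)\,\chi(\bu)\;\Pf(A|B,C)}{f(\bu,\bx)f(\bv,\bu)\,\Delta(\bx)\Delta(\by)\Delta(\bu)\Delta(\bv)\,\Pi(\bv^3-\by^3)}.
\end{equation}
\end{prop}

{\sl Remark.} Since $\by\subset\bu$ and $\bz\subset\bu\cap\bv$, some entries of $G_v$ and $A$ have the form $0/0$. They are understood after cancelling the common factor, which is $v-u$ in $G_v$ and $u^3-y^3$ in $A_{u,\omega y}$.

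\section{Derivation of the sum formula}\label{S4}

The superscript $(l,r)$ is omitted in this section. By appendix~\ref{AK}, every term of \eqref{Psi} is regular when variables of adjacent levels coincide.

\begin{lemma}\label{Lstring}
Suppose that $z$ belongs to $\bsi^\nu$ and to each of $\bw^1,\dots,\bw^\nu$. Let $\Psi'$ be the function \eqref{Psi} with $z$ removed from these $\nu+1$ sets. Then
\begin{equation}\label{string}
\Psi=\frac{\Psi'}{f(\bw^{\nu+1},z)\prod_{i<\nu}f(z,\bsi^i)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j_\mu$ be the block of $z$ at level $\mu$, so that $j_0=\nu$. Since $1/f(z,z)=0$, a term vanishes unless $j_0\ge j_1\ge\dots\ge j_\nu$. But $j_\nu\ge\nu$, hence all $j_\mu$ equal $\nu$. By \eqref{Kres}, $z$ drops out of the functions $L$. The other factors containing $z$ are
\[
\prod_{\mu=1}^\nu\Biggl[\prod_{j>\nu}f(\bw^\mu_j,z)\prod_{i<\nu}\frac{f(z,\bw^\mu_i)}{f(z,\bw^{\mu-1}_i)}\Biggr]\prod_{\mu=0}^\nu\prod_{j>\nu}\frac1{f(\bw^{\mu+1}_j,z)}.
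\]
This product telescopes to the factor in \eqref{string}.
\end{proof}

The vanishing conditions in the next lemma are the usual wheel conditions.

\begin{lemma}\label{Lwheel}
We have $\Psi=P\big/\prod_{\nu=1}^n\Pi(q\bw^\nu-q^{-1}\bw^{\nu-1})$, where $P$ is a polynomial. It vanishes in the following two situations:
\begin{enumerate}
\item[(i)] $q^{-2}z,z\in\bw^\nu$ and $z\in\bw^{\nu-1}$, where $\nu\ge1$;
\item[(ii)] $q^{-2}z\in\bw^\nu$ and $q^{-2}z,z\in\bw^{\nu-1}$, where $\nu\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tilde K(\bx|\by)=K(\bx|\by)\Pi(\bx-\by)$, which is a polynomial. By \eqref{W},
\[
P=\sum\prod_\nu\Biggl[\prod_j\tilde K(\bw^\nu_j|\bw^{\nu-1}_j)\prod_{i<j}f(\bw^\nu_j,\bw^\nu_i)\,\Pi(q\bw^\nu_i-q^{-1}\bw^{\nu-1}_j)\,\Pi(\bw^\nu_j-\bw^{\nu-1}_i)\Biggr].
\]
The only possible poles are simple ones between variables of one level $\nu\ge1$. They cancel because $P$ is symmetric in $\bw^\nu$.

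In case (i) denote the three variables by $u=q^{-2}z$, $u'=z$ and $v=z$. A term vanishes if $j(u)>j(u')$, if $j(u')>j(v)$, or if $j(v)>j(u)$. So the three blocks coincide. Then $\tilde K$ vanishes, because by \eqref{Kres} its value at $u'=v$ contains the factor $qu-q^{-1}v$.

In case (ii) let $u=q^{-2}z$ have level $\nu$, and let $v=q^{-2}z$, $v'=z$ have level $\nu-1$. A term vanishes if $j(v)>j(v')$, $j(v')>j(u)$, or $j(u)>j(v)$. If the blocks coincide, $\tilde K$ at $u=v$ contains the factor $qu-q^{-1}v'=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Psum}]
Both sides of \eqref{main} are rational in $q$, and for generic Bethe parameters they are regular at each $q$ with $q^2\ne0,1$. So we may take $q$ generic. Let $\tilde Z$ be the right side. We check that it has the properties listed in Lemma~\ref{Lchar}.

{\sl Poles.} After the substitution \eqref{main}, the factors of the denominator in Lemma~\ref{Lwheel} that mix $\bs$ and $\bt$ are
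\[
\Pi(q\bt^\nu-q^{-1}\bs^m),\quad m\ge\nu,\qquad\text{and}\qquad\Pi(q\bs^m-q^{-1}\bt^{\nu-1}),\quad m>\nu\ge2.
\]
All these linear forms are distinct. For $m>\nu$ the set $\bs^m$ lies in both $\bw^\nu$ and $\bw^{\nu-1}$. Hence the first factor divides $P$ by (i), and the second by (ii). For $m=\nu$ the first factor is cancelled by the numerator of $f(\bt^\nu,\bs^\nu)$. Thus the only poles mixing $\bs$ and $\bt$ are the simple poles of $f(\bt^\nu,\bs^\nu)$.

{\sl Residues.} If $t\in\bt^\nu$ equals $s\in\bs^\nu$, Lemma~\ref{Lstring} applies with $z=s$. It produces the factor
\[
\Bigl[f(\bt^{\nu+1},s)\prod_{m\ge\nu+2}f(\bs^m,s)\prod_{i<\nu}f(s,\bs^i)\Bigr]^{-1}.
\]
The second product in \eqref{main} cancels everything here except $1/\bigl(f(\bt^{\nu+1},s)f(s,\bs^{\nu-1})\bigr)$. So $\tilde Z$ satisfies \eqref{res}.

{\sl Limits.} Replace $\bt$ by $\kappa\bt$. By appendix~\ref{AK}, each factor in each term of $\tilde Z$ is bounded as $\kappa\to0$ and as $\kappa\to\infty$. Take the least $\nu$ with $\bt^\nu\ne\emptyset$. Every term contains a factor $L(\bx|\by)$ in which $\bx$ meets $\bt^\nu$ and $\by$ does not depend on $\kappa$. We have $L^{(l)}=L^{(r)}\Pi(\bx)/\Pi(\by)$, and both $L^{(l)}$ and $L^{(r)}$ are bounded. Therefore $L^{(l)}\to0$ as $\kappa\to0$, and $L^{(r)}\to0$ as $\kappa\to\infty$.

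For empty sets $Z=\tilde Z=1$. By induction on $\sum r_\nu$, the difference $(Z-\tilde Z)(\bs|\kappa\bt)$ has no poles on the Riemann sphere. It has a zero, so it vanishes identically.
\end{proof}

\section{Derivation of the determinant and the Pfaffians}\label{S5}

From now on $K$, $L$, $\Psi$ and $W$ are the left functions. In this section we treat all the renamed sets as independent, and specialize them at the end. We write $\bu_j=\bw^1_j$ and $\bv_j=\bw^2_j$. The sign $\pm$ under a sum is the signature of the partitions.

\subsection{The case $q^2=-1$}

The determinant in \eqref{K} is now a Cauchy determinant in $x_i^2$ and $y_j^2$. Hence
\[
L(\bx|\by)\doteq\frac{\Pi(\bx)\Delta_+(\bx)\Delta_+(\by)}{\Pi(\bx+\by)},\qquad f(\bx,\by)\doteq\frac{\Pi(\bx+\by)}{\Pi(\bx-\by)}.
\]
In particular,
\[
\prod_{i<j}f(\bu_j,\bu_i)\doteq\pm\frac{\Delta_+(\bu)}{\Delta(\bu)}\prod_j\frac{\Delta(\bu_j)}{\Delta_+(\bu_j)},
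\]
and likewise for $\bv$. Substituting into \eqref{Psi} with $N=4$, we obtain
\begin{equation}\label{PsiU}
\Psi\doteq\frac\Lambda{\Delta(\bv)}\sum_{\bv\Rightarrow\{\bv_2,\bv_3\}}\pm\,\Delta(\bv_2)\Delta(\bv_3^2)\,\Pi(\bar\theta-\bv_2)\,U(\bv_2),
\end{equation}
where
\[
U(\bv_2)=\sum_{\bu\Rightarrow\{\bu_1,\bu_2,\bu_3\}}\pm\,\varphi_1(\bu_1)\varphi_2(\bu_2)\varphi_3(\bu_3)\,\Delta(\bu_1)\Delta(\bu_2^2)\Delta(\bu_3^2)\,\Pi(\bv_3-\bu_2)\,\Pi(\bv_2+\bu_3).
\]
For $N=3$ we have $\bu_3=\bv_3=\emptyset$. Then $U$ is the Laplace expansion of the determinant \eqref{32}.

For $N=4$ consider $D(\bv_2)=\det[E,(F_v,G_v)_{v\in\bv_2},H]$. Expand it along the three groups of columns $(E,F)$, $G$ and $H$. The rows $-\by$ must be assigned to the first group. The minors on the rows $\{\bu_1,-\by\}$, $\bu_2$ and $\bu_3$ are of Cauchy--Vandermonde, Cauchy and Vandermonde type. Up to constant signs they equal
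\[
\frac{\varphi_1(\bu_1)\Delta(\bu_1)\Delta(\by)\Delta(\bv_2)}{\Pi(\bv_2+\bu_1)\Pi(\bv_2-\by)},\qquad
\frac{\varphi_2(\bu_2)\Delta(\bu_2^2)\Delta(\bv_2^2)\Pi(\bv_3-\bu_2)}{\Pi(\bv_2+\bu_2)},\qquad\varphi_3(\bu_3)\Delta(\bu_3^2).
\]
Therefore
\[
U(\bv_2)\doteq\frac{\Pi(\bv_2-\by)\Pi(\bv_2+\bu)}{\Delta(\by)\Delta(\bv_2)\Delta(\bv_2^2)}\,D(\bv_2).
\]
Insert this into \eqref{PsiU} and use
\[
\pm\frac{\Delta(\bv_3^2)}{\Delta(\bv_2^2)}\doteq\Delta(\bv^2)\prod_{v\in\bv_2}\prod_{v'\in\bv\setminus v}\frac1{v^2-v'^2}.
\]
We get $\Psi\doteq\Lambda\Delta_+(\bv)\Delta(\by)^{-1}\sum_{\bv_2}D(\bv_2)\prod_{v\in\bv_2}\beta_v$. By \eqref{Pf2} this is \eqref{42}. Proposition~\ref{P2} is proved.

\subsection{The case of a cube root of unity}

For $N=3$ we can write \eqref{Psi} as
\begin{equation}\label{Tsum}
f(\bu,\bx)f(\bv,\bu)\,\Psi=\sum K(\bu_1|\bx)\,K(\bv|\bu_2)\,L(\bu_2|\by)\,f(\bu_2,\bu_1).
\end{equation}
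For a set $\bar p$ of $2k$ variables let $\mathcal D(\bar p)$ be the determinant with rows $(p^{3i},p^{3i+1})_{0\le i<k}$, $p\in\bar p$. Since $\omega^3=1$, the entries in \eqref{K} are proportional to $(x_i-\omega y_j)/(x_i^3-y_j^3)$. By \eqref{Ok1},
\[
K(\bx|\by)\doteq\frac{\Pi(\bx)\,\mathcal D(\bx,\omega\by)}{\Delta(\bx)\Delta(\by)\,\Pi(\bx-\by)\Pi(\bx-\omega\by)}.
\]
Apply this to $K(\bv|\bu_2)$ and $L(\bu_2|\by)$, and keep $K(\bu_1|\bx)$ in the form \eqref{K}. We also use
\[
f(\bu_2,\bu_1)\doteq\frac{\Pi(\omega\bu_2-\bu)}{\Pi(\omega\bu_2-\bu_2)\Pi(\bu_2-\bu_1)},\qquad
\Pi(\omega\bu_2-\bu_2)\doteq\frac{\Pi(\bu_2)\Delta(\bu_2^3)}{\Delta(\bu_2)},
\]
and $\chi(\bu_2)=\chi(\bu)/\chi(\bu_1)$. Up to a constant, the right side of \eqref{Tsum} becomes
\begin{equation}\label{T2}
\frac{\Pi(\bv)\chi(\bu)}{\Delta(\bx)\Delta(\by)\Delta(\bu)\Delta(\bv)}\sum\pm\det C_{\bu_1}\;\frac{\mathcal D(\bu_2,\omega^2\bv)\,\mathcal D(\bu_2,\omega\by)}{\Delta(\bu_2^3)},
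\end{equation}
where $C_{\bu_1}$ consists of the rows $\bu_1$ of $C$.

Now apply \eqref{Ok3} to the $3r_2$ points $p\in\{\bu_2,\omega^2\bv,\omega\by\}$, with nodes $p^3$, values $a(p)$, $b(p)$, and $d=r_2$. The function $a$ vanishes on $\omega\by$. Replace the monomials $X^k$, $k<2r_2$, by the basis $X^k$, $X^k\Pi(X-\by^3)$, $k<r_2$. This makes the matrix block triangular, and
\[
\det V^{2r_2,r_2}(p^3;a)\doteq\Delta(\by^3)\,\Pi(\bu_2^3-\by^3)\,\Pi(\bv^3-\by^3)\,\mathcal D(\bu_2,\omega^2\bv).
\]
In the same way,
\[
\det V^{2r_2,r_2}(p^3;b)\doteq\Delta(\bv^3)\,\Pi(\bu_2^3-\bv^3)\,\Pi(\bv^3-\by^3)\,\mathcal D(\bu_2,\omega\by).
\]
Divide the product of these by the Vandermonde determinant of all the nodes. We find that $\Pf(A|B)$, restricted to these $3r_2$ points, equals $\Pi(\bv^3-\by^3)$ times the last fraction in \eqref{T2}, up to a constant. The sum over partitions is then \eqref{Pf1}. This proves Proposition~\ref{P3}, and with it Theorem~\ref{T}(a).

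\section{Reduction of the permanent}\label{S6}

By \eqref{sym} it suffices to treat $Z^{(l)}$. Taking $r_n=0$ lowers the rank. So Theorem~\ref{T}(b) reduces to three cases, to each of which we attach an integer $R<\ell$:
\begin{equation}\label{cases}
N=3,\ \ell\ge4,\ R=3;\qquad N=4,\ \ell=3,\ R=2;\qquad N=5,\ \ell=2,\ R=1.
\end{equation}

All families of rational functions below have coefficients in $\mathbb Q(q)$, polynomial degree, and explicitly factorized denominators. We write $F\preceq G$ if the family $F$ is obtained from the family $G$ by a bounded number of the following operations:
\begin{itemize}
\item substituting explicit rational functions for the variables, or multiplying by such a function;
\item taking a Laurent coefficient in one variable, in particular a limit;
\item adding polynomially many such expressions.
\end{itemize}
Here ``explicit'' means given by a formula of polynomial size that can be written down in polynomial time.

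After the denominators are cleared, a Laurent coefficient is found by Lagrange interpolation from polynomially many values. The value of a numerator at a zero of a denominator is found by interpolation along a line. So $F\preceq G$ gives a polynomial-time Turing reduction. It also converts polynomial-size circuits for $G$ into such circuits for $F$, since divisions can be eliminated from a circuit computing the numerator of $G$ \cite{Stra}. By \cite{Val1,Val2}, it remains to prove that ${\rm per}\preceq Z^{(l)}$.

\subsection{Independent variables and arbitrary weights}

\begin{lemma}\label{Lgen}
With all variables $\bsi$, $\bw$ independent, $W\preceq Z^{(l)}$.
\end{lemma}

\begin{proof}
Start from the function $\Psi(\bs|\bw)$ in \eqref{main}. For $k=1,\dots,n-1$ in turn, specialize $\bs^k=\{\bsi^k,\bs^{k+1}\}$. Each $z\in\bs^{k+1}$ then lies in $\bs^k$ and in $\bw^1,\dots,\bw^k$. Lemma~\ref{Lstring} removes it from these sets at the cost of an explicit factor, which is finite and nonzero. After the last step we have $\Psi(\bsi^1,\dots,\bsi^{n-1},\bs^n|\bt)$, in which all variables are independent.
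\end{proof}

Give each variable $u$ of level $\nu\ge1$ independent weights $\alpha_{u,j}$, $\nu\le j\le n$. Let $W_\alpha$ be the sum \eqref{W} with each term multiplied by $\prod_u\alpha_{u,j(u)}$. By setting weights to zero we can restrict a variable to prescribed blocks. A variable restricted to one block is called \emph{frozen}.

\begin{lemma}\label{Lweights}
$W_\alpha\preceq W$.
\end{lemma}

\begin{proof}
For $1\le\nu<j\le n$, a weight of \emph{kind} $(\nu,j)$ multiplies a term by an arbitrary $\beta_u$ for each variable $u$ of level $\nu$ with $j(u)\ge j$. Up to an overall factor, general weights are products of these. Order the kinds by increasing $\nu$, and for fixed $\nu$ by decreasing $j$. Assume that all kinds preceding $(\nu,j)$ are available.

Increase $r_j$ by one, adding a variable $z^\mu$ to each level $\mu=0,\dots,j$. With the available weights, freeze $z^1,\dots,z^{\nu-1}$ in block $j$ and exclude $z^\nu$ from the blocks greater than $j$. Divide by $\prod_{\mu\ne\nu}f(z^\mu,z^{\mu-1})$ and pass to the limit
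\[
z^0=\dots=z^{\nu-1}=q^2z,\qquad z^\nu=\dots=z^j=z.
\]
A surviving term has a pole at each $z^\mu=z^{\mu-1}$ with $\mu\ne\nu$. By \eqref{W} this requires $j(z^\mu)\le j(z^{\mu-1})$. As $j(z^j)\ge j$, all the new variables lie in block $j$.

By \eqref{Kres} and \eqref{Kred} the new variables drop out of the Izergin determinants. Each old variable $u$ acquires a factor depending on its level $\mu$ and its block.
\begin{itemize}
\item For $\mu=0$ the factor is constant. For $0<\mu<\nu$ it can be cancelled by available weights.
\item For $\mu>\nu$ it does not depend on the block. It is $f(u,z)f(z,u)$, $f(u,z)$ or $1$ for $\mu<j$, $\mu=j$ or $\mu>j$ respectively.
\item For $\mu=\nu$ it is $f(z,u)f(u,q^2z)=1$ if $j(u)<j$. It is $f(z,u)$ if $j(u)=j$, and $f(z,u)f(u,z)$ if $j(u)>j$.
\end{itemize}
The last factor $f(u,z)$ is cancelled by a weight of kind $(\nu,j+1)$. Performing this construction for all $z$ in a set $\bz$ at once, we obtain kind $(\nu,j)$ with $\beta_u=f(\bz,u)$.

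Finally let $\bz$ consist of the points $u(1+\eps)$ and $q^{-2}u(1-c_u\eps)$, for all old variables $u$ of level $\nu$. Then
\[
\lim_{\eps\to0}f(\bz,u)=c_u\prod_{u'\ne u}\frac{f(u',u)}{f(u,u')},
\]
and $c_u$ is arbitrary.
\end{proof}

\subsection{Shifting rows and columns}

Put $\eta(z)=z/(z-1)$ and $\vartheta(z)=\eta(z)-\eta(\omega z)$. Then \eqref{K} reads
\begin{equation}\label{Ktheta}
K(\bx|\by)\doteq\frac{\Pi(q\bx-q^{-1}\by)}{\Pi(\by)\Delta(\bx)\Delta(\by)}\det\bigl[\vartheta(x_i/y_j)\bigr].
\end{equation}
In each determinant of $W_\alpha$, assign an interval of integers $I_x$ to every possible row variable $x$, and an interval $J_y$ to every possible column variable $y$. The intervals lie in $[-3,3]$ and have between $1$ and $R$ elements. Replace the entries by
\begin{equation}\label{shifted}
\sum_{i\in I_x}\sum_{j\in J_y}\vartheta(\omega^{i-j}x/y),
\end{equation}
and leave all other factors unchanged. Call the resulting sum $\widetilde W_\alpha$.

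\begin{lemma}\label{Lshift}
$\widetilde W_\alpha\preceq W_\alpha$.
\end{lemma}

\begin{proof}
If $\ell=2$, then $R=1$ and $\vartheta(\omega z)=-\vartheta(z)$. Only the signs of rows and columns change, and they are absorbed in the weights.

Let $\ell\ge3$, so that $R\ge2$. Each allowed interval is reached from $\{0\}$ by a bounded number of moves that add or delete an endpoint, through allowed intervals. It suffices to perform one move, simultaneously for any set of columns of one determinant. Rows are treated in the same way.

First, we can add a new row $x_0$ and a new column $y_0$, with intervals $\{0\}$, to the determinant of $K(\bw^\nu_j|\bw^{\nu-1}_j)$ without changing anything else. To do so, add variables $z^0,\dots,z^j$ frozen in block $j$. Outside the determinants they contribute factors that depend on the block of at most one old variable each. We cancel these by weights. For each $\mu\ne\nu$ we then divide by $\vartheta(z^\mu/z^{\mu-1})$ and let $z^\mu\to z^{\mu-1}$. This removes the new row and column from the other determinants and leaves $x_0=z^\nu$, $y_0=z^{\nu-1}$.

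Now let $J_y=[i+1,j]$. As a function of the row variable, the column $y$ is
\[
\eta(\omega^{-j}x/y)-\eta(\omega^{-i}x/y).
\]
It has two distinct simple poles, $x=\omega^iy$ and $x=\omega^jy$, because $0<j-i<\ell$. A move adds to this column $\pm\vartheta(x/(\omega^my))$ with $m\in\{i,i+1,j,j+1\}$. This function shares a pole $x=\omega^py$ with the column. Put
\[
x_0=\omega^py(1+\eps),\qquad y_0=\omega^my(1+\lambda\eps).
\]
Only the entries $(x_0,y)$ and $(x_0,y_0)$ are singular as $\eps\to0$, and their ratio tends to $\pm(1-\lambda)$. Divide the determinant by the entry $(x_0,y_0)$ and take the Schur complement. In the limit the column $y$, when it is present, receives $\mp(1-\lambda)$ times the column $y_0$. The other columns do not change. One of the values $\lambda=0,2$ gives the required move. For several columns we use one pair $(x_0,y_0)$ for each, with the same $\eps$.
\end{proof}

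\subsection{A Coulomb gas}

Give each variable $u$ a \emph{shift} $k\in\{0,1,2,3\}$ and a \emph{type} $\tau\in\{1,\dots,R\}$, and put
\[
u=\omega^k(1+\eps\xi_u),\qquad I_u=\{\tau-k\},\qquad J_u=[1-k,\tau-k].
\]
For a row $u$ and a column $u'$ the entry \eqref{shifted} telescopes. With $z=(1+\eps\xi_u)/(1+\eps\xi_{u'})$ it equals
\[
\eta(\omega^{\tau-\tau'}z)-\eta(\omega^\tau z)=\frac{\delta_{\tau\tau'}}{\eps(\xi_u-\xi_{u'})}+O(1),
\]
where we used $R<\ell$. Suppose that a determinant has equally many rows and columns of each type. Then its leading term is a product of $R$ Cauchy determinants. Each of the other linear factors in \eqref{W} and \eqref{Ktheta} either tends to a nonzero constant or is proportional to some $\eps(\xi_u-\xi_{u'})$.

Call $e=(\nu,j,k,\tau)$ the \emph{state} of a variable of level $\nu$ in block $j$. Order the variables by their states. If all determinants are balanced as above, a term of $\widetilde W_\alpha$ behaves as its weight times
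\begin{equation}\label{lead}
c\,\eps^{e_0}\prod_{u<u'}(\xi_u-\xi_{u'})^{(e_u,e_{u'})}.
\end{equation}
Here $c\ne0$ and $e_0$ depend only on the numbers of variables in each state. For levels $\ge1$, the symmetric exponents are read off from \eqref{W} and \eqref{Ktheta}:
\begin{equation}\label{form}
(e,e')=\begin{cases}
\delta_{\tau\tau'}-\delta_{kk'},&\nu'=\nu,\ j'=j=\nu,\\
2(\delta_{\tau\tau'}-\delta_{kk'}),&\nu'=\nu,\ j'=j>\nu,\\
\delta_{k+1,k'}-\delta_{kk'},&\nu'=\nu,\ j'<j,\quad\text{or}\quad\nu'=\nu-1,\ j'>j,\\
\delta_{k+1,k'}-\delta_{\tau\tau'},&\nu'=\nu-1,\ j'=j.
\end{cases}
\end{equation}
Shifts are compared modulo $\ell$. Pairs not obtained from this list by symmetry have exponent zero. We extend $(\cdot,\cdot)$ bilinearly to integer combinations of states.

Given a fixed finite list of such combinations with even squares, called \emph{species}, consider sites $u$ with species $\gamma_u$, positions $\xi_u$ and weights $\alpha_u$. Order the sites by species and put
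\begin{equation}\label{gas}
G=\sum_S\prod_{u\in S}\alpha_u\prod_{\substack{u,u'\in S\\u<u'}}(\xi_u-\xi_{u'})^{(\gamma_u,\gamma_{u'})}.
\end{equation}
The sum runs over all subsets $S$ of \emph{occupied} sites. We can rescale the weights of each species by a common variable and take a coefficient. This fixes the number of occupied sites of each species, and there are polynomially many choices of these numbers. Hence nonzero factors depending only on these numbers may be ignored.

An \emph{elementary} species is a difference $e'-e$ of two states of level $\ge1$ that differ only in the block. Its square is $2$, since $(e,e)=(e',e')=0$ and $(e,e')=-1$. The \emph{admissible} species are generated from the elementary ones by the rule
\[
\gamma,\gamma'\ \text{admissible and}\ (\gamma,\gamma')<0\quad\Longrightarrow\quad\gamma+\gamma'\ \text{admissible}.
\]
If $\gamma$ is admissible, so is $-\gamma$.

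\begin{lemma}\label{Lgas}
For any fixed list of admissible species, $G\preceq\widetilde W_\alpha$.
\end{lemma}

\begin{proof}
First let all species be elementary. Represent a site of species $e'-e$ by a variable restricted to the two states $e$ (empty) and $e'$ (occupied). Fix the number of occupied sites of each species. Add frozen variables so that all the sets $\bw^\nu_j$, $0\le\nu\le j$, contain one and the same number of variables of each type. Then \eqref{lead} applies, with the same $c$ and $e_0$ for all terms if we order the variables by species and state.

Pairs involving a frozen variable give constants or one-site factors. For two sites of different species, expanding the exponent bilinearly gives the factor in \eqref{gas} times one-site factors. The sites of one species give $\prod_{u\in S,\,u'\notin S}(\xi_u-\xi_{u'})^{-1}$. Up to a constant sign, this is $\prod_{u<u'\in S}(\xi_u-\xi_{u'})^2$ times one-site factors. All one-site factors are absorbed in the weights.

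Now let $(\gamma,\gamma')=-m<0$. Place sites of species $\gamma$ and $\gamma'$ at $\xi$ and $\xi+\eps$, with weights $\eps^m$ and $\alpha$ rescaled as $\eps^{m/2}$ and $\alpha\eps^{m/2}$; to keep integer powers, replace $\eps$ by $\eps^2$. If both sites are occupied, the pair contributes $\pm\alpha$. If only one is occupied, the contribution tends to zero. In the limit the pair acts as one site of species $\gamma+\gamma'$, up to signs that depend only on the occupation numbers of the species.
\end{proof}

\begin{lemma}\label{Lnull}
In each of the cases \eqref{cases} there are admissible species $a,b,d$ with
\begin{equation}\label{null}
(a,a)=(b,b)=(d,d)=0,\qquad(a,b)>0,\qquad(a,d)=(b,d)>0.
\end{equation}
\end{lemma}

\begin{proof}
{\sl The case $N=3$, $\ell\ge4$.} Let $\gamma_{k\tau}=(1,2,k,\tau)-(1,1,k,\tau)$. By \eqref{form},
\[
(\gamma_{k\tau},\gamma_{k'\tau'})=3\delta_{\tau\tau'}-\delta_{kk'}-\delta_{k+1,k'}-\delta_{k-1,k'}.
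\]
Put
\[
a=\gamma_{01}+\gamma_{12}+\gamma_{13},\qquad d=\gamma_{11}+\gamma_{22}+\gamma_{23},\qquad b=\gamma_{21}+\gamma_{32}+\gamma_{33}.
\]
In each sum the pairwise products are $-1$, so the sum is admissible and has square zero. The product of two of these sums is the number of pairs of summands whose shifts are neither equal nor adjacent modulo $\ell$. Thus $(a,d)=(b,d)=2$. Also $(a,b)=5$ for $\ell=4$, and $(a,b)=7$ for $\ell>4$.

{\sl The case $N=4$, $\ell=3$.} Let $\gamma_{k\tau}=(1,3,k,\tau)-(1,2,k,\tau)$. Then
\[
(\gamma_{k\tau},\gamma_{k'\tau'})=4\delta_{\tau\tau'}-1-\delta_{kk'}.
\]
The three species $\gamma_{k1}+\gamma_{k2}$, $k=0,1,2$, are admissible and have square zero. Their pairwise products equal $4$.

{\sl The case $N=5$, $\ell=2$.} Let $\epsilon^\nu_j=(\nu,j,0,1)-(\nu,j,1,1)$. Then
\[
(\epsilon^\nu_j,\epsilon^\nu_{j'})=2\delta_{j\nu}\delta_{j'\nu}-4,\qquad(\epsilon^2_j,\epsilon^1_{j'})=2\sgn(j-j')-2.
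\]
Put
\[
a=\epsilon^1_4-\epsilon^1_2,\qquad d=\epsilon^2_4-\epsilon^2_3,\qquad b_1=\epsilon^1_3-\epsilon^1_1,\qquad b_2=\epsilon^2_3-\epsilon^2_2.
\]
Each of these is a sum of two elementary species. Their squares are $0,0,2,2$, all less than $4$, so they are admissible. Since $(b_1,b_2)=2$, the species $b=b_1-b_2$ is admissible and has square zero. Finally,
\[
(a,d)=2,\qquad(a,b)=-(a,b_2)=2,\qquad(d,b)=(d,b_1)=2.\qedhere
\]
\end{proof}

\subsection{From the gas to the permanent}

\begin{lemma}\label{Lper}
If \eqref{null} holds, then ${\rm per}\preceq G$ for the gas with species $d$, $a$, $-b$.
\end{lemma}

\begin{proof}
Put $p=(a,b)$ and $p'=(a,d)=(b,d)$. Sites of one species do not interact. In particular their positions may coincide, and the sum over the sites of species $d$ factorizes.

{\sl Step 1: dipoles.} Let $M\ge2$ and $h=2M+2$. Take $M$ sites of species $d$ at $\zeta_1,\dots,\zeta_M$, with weights $-(1-\eps p'hc_r)$. For each point $y_i$ of a finite set form a cluster. It consists of $h$ sites of species $a$ at $y_i+\eps x_i$ and $h$ sites of species $-b$ at $y_i$. Give all of them the weight $(\eps x_i)^{ph/2}$, and multiply the weight of one of them by $\alpha_i$.

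If $k$ sites of the first kind and $k'$ of the second are occupied, the cluster contributes $\eps x_i$ to the power
\[
\tfrac p2\bigl[k(h-k')+k'(h-k)\bigr].
\]
This exponent is zero for an empty or a full cluster. Otherwise it is at least $ph/2>M$. All other factors are regular at $\eps=0$, so only empty and full clusters contribute to the coefficient of $\eps^M$.

Let $S$ be the set of full clusters. The sum over the site at $\zeta_r$ gives
\[
1-(1-\eps p'hc_r)\prod_{i\in S}\Bigl(1-\frac{\eps x_i}{\zeta_r-y_i}\Bigr)^{p'h}
=\eps p'h\Bigl(c_r+\sum_{i\in S}\frac{x_i}{\zeta_r-y_i}\Bigr)+O(\eps^2).
\]
Put $Q=2ph^2$. The coefficient of $\eps^M$ in $G$ is therefore $(p'h)^M$ times
\[
G_1=\sum_S\prod_{i\in S}\alpha_i\prod_{i<j\in S}(y_i-y_j)^{-Q}\prod_{r=1}^M\Bigl(c_r+\sum_{i\in S}\frac{x_i}{\zeta_r-y_i}\Bigr).
\]

{\sl Step 2: arbitrary linear forms.} Let $(X_{ri})$ be an arbitrary $M\times m$ matrix. In $G_1$ take $\zeta_r=-r$ and $m$ groups of $M$ points, $y_{ik}=i+\eps k$, $k=1,\dots,M$. Determine $x_{ik}$ from the Cauchy systems
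\[
\sum_{k=1}^M\frac{x_{ik}}{\zeta_r-y_{ik}}=X_{ri},\qquad r=1,\dots,M.
\]
The formula for the inverse of a Cauchy matrix shows that $x_{ik}$ is explicit and that $x_{ik}=O(\eps^{1-M})$. Give each point the weight $\eps^{Q(M-1)/2}$, and multiply one weight in each group by a free parameter.

A group with $k$ occupied points contributes $O(\eps^{Qk(M-k)/2})$. The product over $r$ is $O(\eps^{-M(M-1)})$. Since $Q/2>M$, terms containing a partly occupied group vanish as $\eps\to0$. After rescaling the free parameters, the limit is
\[
G_2=\sum_{n_1,\dots,n_m\in\{0,1\}}\prod_i\alpha_i^{n_i}\prod_{i<j}J_{ij}^{-n_in_j}\prod_{r=1}^M\Bigl(c_r+\sum_iX_{ri}n_i\Bigr),\qquad J_{ij}=(j-i)^{QM^2}.
\]
The $M$ affine forms here are arbitrary.

{\sl Step 3: cancelling the interaction.} Take $M=m(m+1)/2$ with $m\ge2$. For each pair $i<j$ use one of the forms to insert
\[
(2J_{ij}-1)(1+n_i)-(2J_{ij}-2)n_j=2^{n_i}(2J_{ij}-1)^{1-n_j}J_{ij}^{\,n_in_j},\qquad n_i,n_j\in\{0,1\}.
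\]
This cancels $J_{ij}^{-n_in_j}$ and leaves one-site factors, which we absorb in the $\alpha_i$. For the remaining $m$ forms take $\sum_iY_{ri}n_i$, where $Y$ is any $m\times m$ matrix. Choosing the resulting weights equal to $-1$, we obtain Ryser's formula \cite{Rys}:
\[
\sum_{n_1,\dots,n_m\in\{0,1\}}(-1)^{n_1+\dots+n_m}\prod_{r=1}^m\sum_{i=1}^mY_{ri}n_i=(-1)^m\,{\rm per}\,Y.\qedhere
\]
\end{proof}

Lemmas~\ref{Lgen}--\ref{Lper} give
\[
{\rm per}\preceq G\preceq\widetilde W_\alpha\preceq W_\alpha\preceq W\preceq Z^{(l)}.
\]
This proves Theorem~\ref{T}(b).

\section*{Conclusion}

We have extended the sum formulas of \cite{PRS} to all $N$ and found all pairs $(N,q)$ for which they reduce to a determinant or a Pfaffian. In the setting of \cite{PRS} the answer is as follows. The $GL(3)$ highest coefficients are determinants when $q^2=-1$, and Pfaffians when $q^2$ is a primitive cube root of unity. For every other $q$ with $q^2\ne1$ they are as hard as the permanent.

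The formulas and the reduction are unconditional. The conclusion that no further determinant formulas exist rests on the hypothesis ${\rm VP}\ne{\rm VNP}$. It concerns generic Bethe parameters of unbounded number, and leaves room for compact formulas under additional constraints, such as Bethe equations for both vectors.

\appendix

\section{Properties of Izergin determinants}\label{AK}

Each of $K^{(l,r)}(\bx|\by)$ is a partition function of the six-vertex model with domain wall boundary conditions \cite{Kor,Ize}. Thus it is a sum of products which contain, for each pair $(i,j)$, one of the weights $f(x_i,y_j)$, $1$, $x_ig(x_i,y_j)$, $y_jg(x_i,y_j)$.

It follows that $K\,\Pi(\bx-\by)$ is a polynomial. It also follows that $L$ is a polynomial in rational functions of the ratios $x_i/y_j$ whose only pole on the Riemann sphere is $q^{-2}$. In particular, $L$ is regular at $x_i=y_j$, and it stays bounded when some of the generic variables are rescaled to $0$ or to $\infty$.

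The following identities are in \cite[appendix A]{PRS}. Here $k=\#\bx=\#\by$, and the upper signs refer to the left functions.
\begin{align}
L^{(l,r)}(\{\bx,z\}|\{\by,z\})&=L^{(l,r)}(\bx|\by),\label{Kres}\\
K^{(l,r)}(\{\bx,z\}|\{\by,q^2z\})&=-q^{\mp1}K^{(l,r)}(\bx|\by),\label{Kred}\\
L^{(l,r)}(\bx|\by)&=(-q)^{\mp k}K^{(r,l)}(\by|q^2\bx).\label{Kinv}
\end{align}

\section{Pfaffian identities}

Up to a sign depending on the sizes, $\Pf(A|B)$ is the coefficient of the top form in $\exp(\sum_{i<j}A_{ij}e_i\wedge e_j)\wedge B_1\wedge B_2\wedge\cdots$, where the $B_k$ are the columns of $B$. This gives two expansions:
\begin{align}
\Pf(A|B,C)&\doteq\sum_I\pm\det C_I\;\Pf(A|B)_{I^c},\label{Pf1}\\
\Pf\Bigl(\sum_v\beta_v(F_vG_v^T-G_vF_v^T)\Big|B\Bigr)&\doteq\sum_V\det\bigl[(F_v,G_v)_{v\in V},B\bigr]\prod_{v\in V}\beta_v.\label{Pf2}
\end{align}
In the first, $I$ is a set of rows, $\pm$ is the signature of $(I,I^c)$, and the subscript $I^c$ denotes restriction to the other rows. In both, the sum is over the sets for which the determinant is square.

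Let $V^{k,m}(x;a)$ be the square matrix with rows $(1,x_i,\dots,x_i^{k-1},a_i,a_ix_i,\dots,a_ix_i^{m-1})$, and let $A_{ij}=(a_i-a_j)(b_i-b_j)/(x_i-x_j)$. Okada's identities \cite{Oka}, see also \cite[Theorem 1.1]{IOTZ}, are
\begin{align}
\det\left[\frac{a_i-b_j}{x_i-y_j}\right]_{k\times k}&\doteq\frac{\det V^{k,k}(x,y;a,b)}{\Pi(\bx-\by)},\label{Ok1}\\
\Pf(A)_{2k\times2k}&\doteq\frac{\det V^{k,k}(x;a)\det V^{k,k}(x;b)}{\Delta(\bx)}.\label{Ok2}
\end{align}
We need a bordered version of the second one. For $2m+d$ points and $B=(x_i^k)_{0\le k<d}$,
\begin{equation}\label{Ok3}
\Pf(A|B)\doteq\frac{\det V^{m+d,m}(x;a)\det V^{m+d,m}(x;b)}{\Delta(\bx)}.
\end{equation}
To prove it, add $d$ points $\bar\xi$ in \eqref{Ok2}, all with $a=b=\lambda$, and take the coefficient of $\lambda^{2d}$. With $\pi_i=\Pi(\bar\xi-x_i)$, this gives
\[
\Pf\Bigl(A\Big|\Bigl[\frac1{\xi_k-x_i}\Bigr]\Bigr)\doteq\Delta(\bar\xi)\,\frac{\det V^{m+d,m}(x;a\pi)\det V^{m+d,m}(x;b\pi)}{\Delta(\bx)\prod_i\pi_i}.
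\]
A change of basis among the border columns turns the left side into $\pm\Delta(\bar\xi)\Pf(A|[x_i^k/\pi_i])$. Multiply both sides by $\Pi(\bar\xi)^d/\Delta(\bar\xi)$ and let all $\xi_k\to\infty$. The limit is \eqref{Ok3}.

\end{document}
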